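\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hh}{\mathsf h}
\newcommand{\vv}{\mathsf v}
\newcommand{\dd}{\mathsf d}
\newcommand{\ww}{\mathbf w}

\begin{document}

\title{The boundary-Wecken classification of boundary maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact connected surface with nonempty boundary and negative Euler characteristic. For a boundary-preserving self-map $f$, let $MF_\partial[f]$ be the least number of fixed points in its relative homotopy class and $N_\partial(f)$ its relative Nielsen number. Brown and Kelly completed the determination of the supremum of $MF_\partial[f]-N_\partial(f)$ over all maps of $X$. We determine the supremum over the maps with any prescribed restriction to $\partial X$. It is $0$, $1$ or $\infty$, and we decide which from the degrees and targets of the boundary components. On the two surfaces for which the bound $1$ was known, the pants and the punctured M\"obius band, we find the difference for every map.
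\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $X$ be a compact connected surface with nonempty boundary, let $f\colon(X,\partial X)\to(X,\partial X)$ be a map and let $\bar f$ be its restriction to $\partial X$. Homotopies of such maps are homotopies of pairs, and $MF_\partial[f]$ is the least number of fixed points of a map homotopic to $f$. Schirmer's relative Nielsen number $N_\partial(f)$ is obtained by adding to $N(\bar f)$ the number of essential fixed point classes of $f$ that contain no essential class of $\bar f$. It is a homotopy invariant and a lower bound for $MF_\partial[f]$ \cite{s}. We call $MF_\partial[f]-N_\partial(f)$ the \emph{gap} of $f$. Work of Brown and Sanderson \cite{bs}, Kelly \cite{k1,k2} and Nolan \cite{n}, completed by Brown and Kelly \cite{bk}, gives the following.

\begin{theorem}[Boundary-Wecken classification of surfaces]
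{\rm(a)} On the disc, annulus and M\"obius band, every gap is $0$.

{\rm(b)} On the pants (the disc with two holes) and the punctured M\"obius band, the largest gap is $1$.

{\rm(c)} On all other surfaces with boundary, the gap is unbounded.
\end{theorem}

From now on $\chi(X)<0$. Orient the components $C_1,\dots,C_b$ of $\partial X$, as the boundary of $X$ if $X$ is orientable. A map $\varphi\colon\partial X\to\partial X$ sends $C_i$ to a component $C_{i^\#}$ with some degree $d_i$. We call $C_i$ \emph{essential} if $d_i\ne0$ and \emph{invariant} if $i^\#=i$. Thus $N(\varphi)$ is the sum of $|1-d_i|$ over the invariant components.

The bound in Theorem 1(b) is attained by examples of Kelly \cite{k1,k2}. For the punctured M\"obius band, Brown and Kelly show that a map with a gap must behave on the boundary like Kelly's example, but they do not decide which of those maps have one. Our first result settles this on both surfaces.

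\begin{theorem}
Let $X$ be the pants or the punctured M\"obius band. Suppose there is a component $C$ of $\partial X$ such that

{\rm(1)} $f(\partial X)\subseteq C$,

{\rm(2)} $C$ is inessential and every other component is essential, and

{\rm(3)} $f$ is not homotopic to a map with image in $C$.

\noindent Then $N_\partial(f)=1$ and $MF_\partial[f]=2$. For every other map, $MF_\partial[f]=N_\partial(f)$.
\end{theorem}

Our main purpose is to show that, on every surface, the three kinds of behavior in Theorem 1 are governed by the boundary map. If $\varphi$ extends over $X$, let $B(\varphi)$ be the supremum of the gaps of its extensions. It depends only on the homotopy class of $\varphi$.

Let $\epsilon=\epsilon(X)=2-b-\chi(X)$, which is twice the number of handles if $X$ is orientable and the number of crosscaps otherwise. A \emph{block} is a nonempty set of essential components that have the same target and whose degrees have an even sum. If $X$ is orientable, a block is \emph{balanced} when $\sum d_i=0$. If $X$ is nonorientable, it is balanced when $\sum\pm d_i=0$ for some choice of signs. Consider a partition of the essential components into $r\ge0$ blocks, of which $u$ are unbalanced. It is \emph{admissible} if $u=0$ in the orientable case and $u\le\epsilon$ in the nonorientable case. We say that $\varphi$ \emph{splits} if there is an admissible partition with
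\[
r\ge2\quad\text{or}\quad u\le\epsilon-2 .
\]

\begin{theorem}[Boundary-Wecken classification of boundary maps]
Suppose that $\chi(X)<0$ and that $\varphi\colon\partial X\to\partial X$ extends over $X$.

{\rm(a)} If $\varphi$ splits, then $B(\varphi)=\infty$. In fact $\varphi$ has extensions $f_n$ with $N_\partial(f_n)$ bounded and $MF_\partial[f_n]\to\infty$.

{\rm(b)} If $\varphi$ does not split, maps an essential component into an inessential one, and has an invariant component, then $B(\varphi)=1$.

{\rm(c)} In all other cases $B(\varphi)=0$.
\end{theorem}

For example, on the disc with three holes, the gap is at most $1$ unless all four components are essential and form two pairs, each with a common target and opposite degrees. On the once-punctured Klein bottle, every map of nonzero boundary degree has gap $0$.

Theorem 3 contains parts (b) and (c) of Theorem 1, and its proof does not use them. Indeed, a balanced block has at least two members. So a splitting boundary map exists exactly when $\epsilon=0$ and $b\ge4$, or $\epsilon=1$ and $b\ge3$, or $\epsilon\ge2$. This leaves the pants and the punctured M\"obius band.

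Besides the standard properties of the fixed point index, we use three published results.
\begin{itemize}
\item If $\chi(X)<0$ and $f$ is injective on $\pi_1$, then $f$ is homotopic to a covering map, and hence to a homeomorphism (Nielsen; see \cite[Theorem 13.1]{h}).
\item A homeomorphism of a compact surface is isotopic to one with exactly $N_\partial(f)$ fixed points \cite{jg}.
\item For maps $q\colon X\to Y$ and $\iota\colon Y\to X$ of compact connected polyhedra, $N(\iota q)=N(q\iota)$ \cite[Chapter I]{j1}.
\end{itemize}

Section 1 shows that, apart from homeomorphisms, we need only consider two kinds of maps: peripheral maps and maps with a splitting curve. Section 2 treats peripheral maps on all surfaces and proves Theorem 2. Section 3 develops a reduced form for the graph of a map, and Section 4 uses it to complete the proof of Theorem 3.

Several ideas come from earlier work. Pushing a map into the union of the boundary and a system of arcs is used in \cite[Theorem 8]{bk}. Studying fixed points by minimizing the intersection of arcs with their inverse image is Kelly's method \cite{k3}, of which Section 3 is a variant. Our pictures come from \cite{brs}, and the angle count is the usual weight test \cite{g}. The use of commutativity to control Nielsen numbers in non-Wecken examples is due to Jiang \cite{j2}.

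\section{Two kinds of maps}

\noindent{\bf Definition.} Write $\pi=\pi_1(X)$. A map $f$ is \emph{peripheral} if $f_\#(\pi)$ is conjugate into the fundamental group of a boundary component. A \emph{splitting curve} for $f$ is a two-sided simple closed curve $\delta$ in the interior of $X$ such that $f|\delta$ is null-homotopic, and such that $\delta$ either is nonseparating or separates $X$ into two parts on neither of which $f$ is null-homotopic.

\begin{lemma}
Let $A$ be a union of disjoint proper arcs that cut $X$ into a disc. If $f_\#$ is not injective, then $f_\#(\pi)$ has infinite index in $\pi$, and $f$ is homotopic rel $\partial X$ to a map into $\partial X\cup A$.
\end{lemma}

\begin{proof}
Free groups of finite rank are Hopfian, so $f_\#(\pi)$ has smaller rank than $\pi$. Therefore its index is infinite. Lift $f$ to the corresponding cover, which is a union of infinitely many copies of the disc. The image of the lift lies in finitely many of them. Since the cover is connected, one of these shares a lift of an arc of $A$ with a disc outside the finite collection. Collapse it through that arc onto the rest of its boundary. Repeating this pushes the image into the inverse image of $\partial X\cup A$.
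\end{proof}

\begin{theorem}
{\rm(a)} If $\varphi$ does not split, then every extension of $\varphi$ is peripheral or homotopic to a homeomorphism.

{\rm(b)} If $\varphi$ splits, then it has an extension with a splitting curve.
\end{theorem}

\begin{proof}
(a) By Nielsen's theorem and Lemma 1, we may assume that $f(X)\subseteq\partial X\cup A$ and that $f$ is transverse to the midpoints of the arcs. Their inverse image consists of two-sided closed curves in the interior. These cut $X$ into pieces $P$. Each piece is mapped into a set that deformation retracts onto one boundary component, with degree zero on the cutting curves. If $t$ is the first Betti number of the dual graph, then
\[
\epsilon(X)=2t+\sum_P\epsilon(P).
\]
The essential components in a piece $P$, if there are any, form a block, which is balanced when $P$ is orientable. We thus have an admissible partition in which each unbalanced block contributes at least $1$ to the sum.

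Since $\varphi$ does not split, $r\le1$ and $\epsilon-u\le1$. Hence $t=0$, and each piece without essential components is a sphere or projective plane with holes. On such a piece $f_\#$ is trivial, because it kills the boundary and factors through $\mathbb Z$. So the dual graph is a tree and at most one piece has nontrivial image. Therefore $f$ is peripheral.

(b) Take an admissible partition that shows that $\varphi$ splits. For each block take a sphere if the block is balanced, and a projective plane if it is not, with one hole for each member. For suitable orientations of the holes, this surface maps to the target circle of the block with boundary degrees $d_i$.

Let $X_0$ have $\epsilon(X_0)=\epsilon-u$ and one hole for each inessential component. If $\epsilon-u>0$, take $X_0$ orientable exactly when $X$ is. Join each of the other surfaces to $X_0$ by a tube. The result can be identified with $X$ so that the labels and orientations of the boundary components match; recall that on a nonorientable surface a homeomorphism can reverse any one boundary component.

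Map $X_0$ to a point, except that the tubes and the collars of its holes are mapped along paths to the required places. The boundary map is homotopic to $\varphi$, so a homotopy makes it equal to $\varphi$. If $r\ge2$, the core of a tube is a splitting curve. If $\epsilon-u\ge2$, then $X_0$ contains a two-sided nonseparating one.
\end{proof}

\section{Peripheral maps}

\noindent{\bf Notation.} Give $X$ a hyperbolic metric with geodesic boundary, so that the universal cover $\tilde X$ is a convex subset of the hyperbolic plane. We call the components of $\partial\tilde X$ \emph{lines}. Adding the limit points to $\tilde X$ gives a closed disc $\bar X$, in which distinct lines have disjoint closures. Each $k\ne1$ in $\pi$ has an axis, with attracting end $k^+$ and repelling end $k^-$. One of these is an end of a line only if $k$ stabilizes that line. Two pairs of points or lines on $\partial\bar X$ are \emph{linked} if they separate each other.

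Let $f$ be peripheral. Then there are a line $L$ over a component $C$, a generator $c$ of its stabilizer, a homomorphism $\omega\colon\pi\to\mathbb Z$ and a lift $\tilde f$ such that
\begin{equation}\label{eq}
\tilde f(\gamma x)=c^{\omega(\gamma)}\tilde f(x)\qquad(\gamma\in\pi).
\end{equation}
Every line over an essential component is mapped into $L$, and $C$ is essential exactly when $\omega(c)\neq0$. Another map is homotopic to $f$ if it has a lift that satisfies \eqref{eq} and takes each line into the same line as $\tilde f$ does, since we can then deform along geodesics.

Suppose that $C$ is inessential. Then the Lefschetz number of $f$ is $1-\omega(c)=1$. By \eqref{eq},
\begin{equation}\label{conj}
\gamma\tilde f\gamma^{-1}=k^{-1}\tilde f,\qquad\text{where }k=c^{\omega(\gamma)}\gamma^{-1}.
\end{equation}
Every $k\in\pi$ arises in this way, from $\gamma=k^{-1}c^{-\omega(k)}$. So all lifts are conjugate, there is just one fixed point class, and
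\begin{equation}\label{nielsen}
N_\partial(f)=\max\{1,N(\bar f)\}.
\end{equation}

Still supposing $C$ inessential, each invariant component $C_j$ is inessential, so $\omega$ vanishes on the stabilizers of the lines over it. Exactly one of these lines is mapped into itself by $\tilde f$, and we call it $T_j$. To see this, let $T$ lie over $C_j$ and let $\tilde f(T)\subseteq vT$. Then $\gamma T$ is mapped into itself if and only if $\gamma T=c^{\omega(\gamma)}vT$, which holds if and only if $\gamma T=c^{\omega(v)}vT$.

\medskip
\noindent{\bf Definition.} Let $w_j\subset X$ be the image of the shortest segment from $L$ to $T_j$; if $T_j=L$, let it be a point of $C$. The invariant component $C_j$ is \emph{accessible} if $\omega$ vanishes on every loop in the graph $C\cup w_j$.

\begin{lemma}
Let $g\colon X\to X$ be constant on a collar $N$ of $C_i$, with value outside $N$. We can redefine $g$ on $N$ so that the arcs across $N$ follow any prescribed homotopy class of paths to $C_{i^\#}$. This can be done with one fixed point in $N$ if $i^\#=i$, and with none otherwise.
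\end{lemma}

\begin{proof}
Write $N=C_i\times[0,1]$ with $C_i=C_i\times0$. In the prescribed class choose a path $\alpha$ from $C_{i^\#}$ to $g(N)$ such that $\alpha(s)\notin C_i\times[0,s]$ for $s>0$. Put $g(x,s)=\alpha(s)$. The only possible fixed point is $\alpha(0)$.
\end{proof}

\begin{theorem}
Let $f$ be peripheral. If $C$ is essential, or there is no invariant component, or some invariant component is accessible, then $MF_\partial[f]=N_\partial(f)$. In every other case $N_\partial(f)=N(\bar f)$ and $MF_\partial[f]\le N_\partial(f)+1$.
\end{theorem}

\begin{proof}
Suppose first that $C$ is essential. Choose a map $X\to C$ that induces $\omega$, has $|1-\omega(c)|$ fixed points, and is constant on collars of the inessential components. Apply Lemma 2 to these collars, with paths chosen to make the result homotopic to $f$. It has $N(\bar f)$ fixed points.

Now let $C$ be inessential. If some $C_j$ is accessible, put $w=w_j$ and let $Y$ be a regular neighborhood of $C\cup w\cup C_j$. Otherwise let $w$ be a short arc from $C$ into the interior, and let $Y$ be a regular neighborhood of $C\cup w$. Denote the terminal point of $w$ by $z$.

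In both cases $\omega$ vanishes on the loops of $Y$. So $\omega$ is induced by a map $X\to C$ that sends $Y$ to the initial point of $w$ and is constant on collars of the inessential components outside $Y$. Take a smaller regular neighborhood $Y'\subset Y$. Redefine the map so that it sends $Y'$ to $z$ and sends the annuli of $Y-Y'$ along $w$. The image now lies in $Y'$, so $z$ is the only fixed point. In the first case, the lift satisfying \eqref{eq} can be chosen to take $T_j$ into itself.

Apply Lemma 2 to all the inessential components, except $C_j$ in the first case, so as to obtain a map homotopic to $f$. It has $N(\bar f)$ fixed points in the first case and $N(\bar f)+1$ in the second. The theorem follows from \eqref{nielsen}.
\end{proof}

The next two lemmas supply the obstruction to removing the extra fixed point.

\begin{lemma}
Suppose that $C$ is inessential and $MF_\partial[f]=N(\bar f)$. Let $\gamma\in\pi$ have $m=\omega(\gamma)\ne0$, and put $k=c^m\gamma^{-1}$. Then there are invariant components $C_i$ and $C_j$ such that $\{T_i,k^+\}$ and $\{\gamma T_j,k^-\}$ are not linked.
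\end{lemma}

\begin{proof}
Choose $g$ homotopic to $f$ with $N(\bar f)$ fixed points. It has one on each invariant component and no others. Let $\tilde g$ be the lift homotopic to $\tilde f$. There is only one fixed point class, and $\tilde g$ is invariant under the stabilizer of $T_j$. Hence $\tilde g$ has one fixed point on each $T_j$ and no others, and their indices add up to $1$.

For any $k\in\pi$ with $\omega(k)\ne0$, let
\[
E_k=\{x\in\tilde X: x\text{ lies on the segment }[\tilde g(x),kx]\}.
\]
This is the set of points that are fixed at some stage of the geodesic homotopy from $\tilde g$ to $k$.

We claim that some component of $E_k$ that contains a fixed point of $\tilde g$ is unbounded. If not, the fixed points lie in a compact, relatively open subset of $E_k$. Choose an open set $U\subset\tilde X$ that meets $E_k$ in exactly this subset. By homotopy invariance, $\tilde g$ and $k$ have the same index on $U$. But these indices are $1$ and $0$.

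We claim next that the only limit point of $E_k$ at infinity is $k^+$. By \eqref{eq}, the image of $\tilde g$ lies within a bounded distance of $L$. Since $\tilde gc=\tilde g$, the map $\tilde g$ is bounded on each neighborhood of $L$ of finite radius. Fix $p\in L$. By thinness of triangles, a point $x\in E_k$ is within distance $1$ of $[p,\tilde g(x)]$ or of $[p,kx]$.

In the first case $x$ is near $L$, so $\tilde g(x)$, and with it $x$, lies in a fixed bounded set. In the second case
\[
d(p,x)+d(x,kx)\le d(p,kx)+2\le d(p,x)+d(p,kp)+2 .
\]
Then $d(x,kx)$ is bounded, so $x$ is within a bounded distance of the axis of $k$.

It remains to exclude a sequence $x_n\in E_k$ tending to $k^-$. After passing to a subsequence, choose $a_n\to+\infty$ such that $k^{a_n}x_n$ converges to a point $x$. Since $k^-$ is not an end of $L$, we have $k^{a_n}\tilde g(x_n)\to k^+$. Therefore $x$ lies on the ray from $kx$ to $k^+$. This is impossible, because the whole ray lies strictly inside the horocycle through $x$ centered at $k^+$. The second claim is proved.

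Now take $k=c^m\gamma^{-1}$. By the two claims, $E_k\cup\{k^+\}$ contains a continuum that joins some $T_i$ to $k^+$. Put $E'=\gamma E_{\gamma^{-1}k^{-1}\gamma}$. In the same way, $E'\cup\{k^-\}$ contains a continuum that joins some $\gamma T_j$ to $k^-$. By \eqref{conj}, applied to $\tilde g$,
\[
E'=\{x: kx\in[\tilde g(x),x]\}.
\]
Since $kx\ne x$, the sets $E_k$ and $E'$ are disjoint. Disjoint continua in the disc $\bar X$ cannot join linked pairs of boundary points.
\end{proof}

\begin{lemma}
Suppose that $\omega(c)=0$. Let $T\ne L$ be a line whose stabilizer lies in $\ker\omega$, let $\tilde w$ be the shortest segment from $L$ to $T$, and let $w$ be its image in $X$. Suppose that $\omega$ is nonzero on some loop in $C\cup w$. Then there is $\gamma\in\pi$ with $m=\omega(\gamma)\ne0$ such that, for $k=c^m\gamma^{-1}$, the pairs $\{T,k^+\}$ and $\{\gamma T,k^-\}$ are linked.
\end{lemma}

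\begin{proof}
Let $\lambda$ be a geodesic ray from a point of $L$ to an end $\xi$ of $T$. If $T$ lies over $C$, we make a particular choice of $\xi$. Write $T=\gamma_0L$. Replacing $(c,\omega)$ by $(c^{-1},-\omega)$ does not affect the conclusion, so we may assume that $\omega(\gamma_0)\ge0$. We then take $\xi=\gamma_0c^+$. Let
\[
\mathcal K=\{\gamma\ne1:\gamma\lambda\cap\lambda\ne\emptyset\}.
\]
This set is closed under inversion. The intersections are transverse and interior, since each ray meets $\partial\tilde X$ only at its initial point.

Choose a number so small that the collars of that width about the lines are disjoint and $\lambda$ meets only those of $L$ and $T$. Write $\lambda$ as the union of a compact segment and a tail in the collar of $T$. Only finitely many translates of the compact segment meet it. If $\gamma\lambda$ meets the tail and $\gamma\neq1$, then $\gamma T=T$ or $\gamma L=T$. The first case is impossible, since the rays would be asymptotic. In the second case $\gamma=\gamma_0c^n$. The initial segment of $\gamma_0c^n\lambda$ crosses the collar of $T$, and it meets the tail for all large positive $n$ and for no large negative $n$.

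Thus, up to a finite set, $\mathcal K$ consists of the elements $\gamma_0c^n$ with $n$ large and positive, and their inverses. If $T$ does not lie over $C$, then $\mathcal K$ is finite. In either case $\omega$ is bounded on $\mathcal K$.

By hypothesis, $L\cup\tilde w$ meets its translate by some $\gamma$ with $\omega(\gamma)\ne0$. Either $\gamma^{\pm1}L=T$, so that $\omega(\gamma_0)>0$, or $\{L,T\}$ and $\{\gamma L,\gamma T\}$ are linked, so that $\gamma\in\mathcal K$. Hence the maximum $m$ of $\omega$ on $\mathcal K$ is positive.

Choose $\gamma\in\mathcal K$ with $\omega(\gamma)=m$ such that
\begin{equation}\label{extreme}
c^{-m}\gamma,\quad \gamma c^{-m},\quad c^{-m}\gamma c^{-m}\ \notin\ \mathcal K .
\end{equation}
To do so, replace $\gamma$ by one of these three elements for as long as one lies in $\mathcal K$. The elements $c^{-a}\gamma c^{-a'}$ are distinct for distinct pairs $(a,a')$, and by our description of $\mathcal K$ only finitely many with $a,a'\ge0$ belong to it. So the process stops.

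Put $k=c^m\gamma^{-1}$ and $V=\lambda\cup\gamma\lambda$. We claim that $k^nV\cap V=\emptyset$ for $n\ge1$. We must check that none of
\[
k^n,\qquad k^n\gamma,\qquad \gamma^{-1}k^n,\qquad \gamma^{-1}k^n\gamma
\]
lies in $\mathcal K\cup\{1\}$. The values of $\omega$ on them are $-nm$, $(1-n)m$, $-(n+1)m$ and $-nm$. As $|\omega|\le m$ on $\mathcal K$, the only candidates are $k$, $\gamma^{-1}k\gamma$, $k^2\gamma$ and $k\gamma$. The first three are the inverses of the elements in \eqref{extreme}. The last is $c^m$, and $c^m\lambda$ misses $\lambda$ because the two rays make the same angle with $L$. This proves the claim.

Let $p=\lambda\cap\gamma\lambda$. Form an arc that runs from $p$ down $\lambda$ to $L$, then along $L$, and then up $c^m\lambda=k\gamma\lambda$ to $kp$. The sets $k^nV$ are disjoint and the lines $k^nL$ are distinct. So the translates of this arc by the powers of $k$ form an embedded curve from $k^-$ to $k^+$. The rays from $p$ to $\xi$ and to $\gamma\xi$ meet this curve only at $p$.

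We now have four arcs from $p$, ending at $k^+$, $\xi$, $k^-$ and $\gamma\xi$, and otherwise disjoint. Near $p$ the first two make up $\lambda$ and the last two make up $\gamma\lambda$. Since these rays cross, $\{\xi,k^+\}$ and $\{\gamma\xi,k^-\}$ are linked. The closures of $T$ and $\gamma T$ are disjoint and miss $k^\pm$, so the lemma follows.
\end{proof}

\begin{theorem}
Let $f$ be peripheral, with $C$ inessential.

{\rm(a)} If there is exactly one invariant component, then the gap of $f$ is $0$ if that component is accessible and $1$ if it is not.

{\rm(b)} If $\omega\ne0$ and there is at least one invariant component, then some map with the same restriction to $\partial X$ has gap $1$.
\end{theorem}

\begin{proof}
Part (a) follows from Theorem 5 and Lemmas 3 and 4.

For (b), take $T=vL$ with $\omega(v)\ne0$. Lemma 4 applies to $T$ and gives an element $\gamma$. The linking persists when $T$ is replaced by a slightly larger open arc $J$ of $\partial\bar X$. The arc $J$ contains lines over every boundary component. Change $f$ on collars of the invariant components, as in Lemma 2, so that all the lines $T_j$ lie in $J$. Then $\{T_i,k^+\}$ and $\{\gamma T_j,k^-\}$ are linked for all $i$ and $j$. By Lemma 3 and Theorem 5, the new map has gap $1$. A homotopy restores the original boundary map.
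\end{proof}

\begin{proof}[Proof of Theorem 2]
No boundary map of these two surfaces splits. By Theorems 4 and 5 and \cite{jg}, a map with nonzero gap is peripheral, with $\omega(c)=0$ and $\omega\ne0$, and it has an invariant component. On these surfaces the two conditions on $\omega$ imply that all components other than $C$ are essential. They are therefore mapped into $C$, so the invariant component is $C$. Thus (1) and (2) hold.

Conversely, a map satisfying (1) and (2) is peripheral by Theorem 4, and it has $N_\partial(f)=1$. Let $T$ be the line over $C$ that is mapped into itself. If $T=L$, then all lines are mapped into $L$, and projection onto $L$ deforms $f$ into $C$. If $f$ can be deformed into $C$, then $T=L$. By Theorem 6(a), it remains to show that $C$ is accessible only when $T=L$.

Suppose that $C$ is accessible, and let $Y$ be as in the proof of Theorem 5. On either surface, every two-sided simple closed curve cuts off a planar part that contains at most one essential boundary component. If $\omega$ vanishes on the curve, that part contains none, so the curve bounds a disc or is parallel to $C$. This applies to each curve in the frontier of $Y$. They cannot all bound discs, since $Y$ misses the other boundary components. So $Y$ lies in a collar of $C$, and $T=L$.
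\end{proof}

\section{Reduced pictures}

\noindent{\bf Notation.} Build $X$ from a disc by attaching handles. Their cores form a wedge of circles $R$ with vertex $o$. Choose a deformation $r_\tau$ from the identity to a retraction $r\colon X\to R$ that collapses the disc to $o$, such that $rr_\tau=r$.

The ends of edges at $o$ are called \emph{directions}. There are at least four, and they are cyclically ordered. A \emph{turn} is an unordered pair of distinct directions. A reduced edge path makes a turn at each interior vertex. Two turns \emph{cross} if their four directions are distinct and alternate.

Let $\Delta$ be the diagonal of $X\times X$ and let $Q=R\times R$. For each edge $e$ of $R$, cut the square $e\times e$ along its diagonal into two triangles. Then $Q$ has one vertex, and its edges are horizontal, vertical or diagonal. Give the squares angles $\pi/2$ and the triangles angles $\pi/4,\pi/4,\pi/2$. The link of the vertex has vertices $\hh_s,\vv_s,\dd_s$ for each direction $s$. It has edges $\hh_s\vv_t$ of length $\pi/2$ for $s\ne t$, and edges $\hh_s\dd_s$ and $\dd_s\vv_s$ of length $\pi/4$.

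Fix a boundary map $\varphi$. Choose $\varphi_0$ homotopic to $\varphi$, and constant on the inessential components, such that $(r,r\varphi_0)$ maps each boundary component along a path of horizontal and vertical edges. It suffices to let $\varphi_0$ do all its moving on arcs where $r$ is constant. Let $\beta$ be the total length of these paths, and put
\[
K=3\beta-4\chi(X).
\]
This number depends only on $\varphi$ and the choices just made.

Let $g$ be any boundary-preserving map with $\bar g$ homotopic to $\varphi$. Attach an outer collar to $X$. Extend $r$ over it by projection, and extend $g$ over it by a homotopy from $\bar g$ to $\varphi_0$. The extension takes its values in the original surface, so it has no new fixed points. We keep the names $X$ and $g$.

\medskip
\noindent{\bf Definition.} A map $\sigma'\colon X\to X\times X$ is a \emph{simplification} of $\sigma$ if there is a homotopy $\sigma_\tau$ from $\sigma$ to $\sigma'$ such that $\sigma_\tau^{-1}(\Delta)\subseteq\sigma'^{-1}(\Delta)$ for all $\tau$.
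\medskip

This relation is transitive. The homotopy $(r_\tau,r_\tau g)$ shows that $(r,rg)$ is a simplification of the graph $(\mathrm{id},g)$.

A map $X\to Q$ is a \emph{picture} if $X$ is divided into \emph{tiles}, \emph{bands} and \emph{regions} in the following way. Each tile is a disc, mapped as a characteristic map onto a $2$-cell. Each band is a product neighborhood of an arc or circle, mapped by projection onto an edge. Each region is mapped to the vertex. A band that is not closed has its two ends on sides of tiles or on $\partial X$, and the corners of the tiles are arcs that adjoin regions.

The usual transversality procedure \cite{brs} turns a map into a picture. One perturbs the map inside the open $2$-cells and expands small central discs radially, and then does the same in the edges. A point that reaches $\Delta$ during these steps stays in $\Delta$. So the picture is a simplification of the map.

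Consider the pictures that are simplifications of $(\mathrm{id},g)$ and have the boundary paths fixed above. Choose one, $\sigma=(\sigma_1,\sigma_2)$, with the fewest tiles and, subject to that, the fewest bands. We call it \emph{reduced}.

\begin{lemma}
In a reduced picture, all regions are discs and there are no closed bands. No horizontal or vertical band joins two tiles along the same side of the same $2$-cell.
\end{lemma}

\begin{proof}
Since $\sigma_1$ is a homotopy equivalence, a simple closed curve in a region bounds a disc in $X$. As $Q$ is aspherical, a homotopy supported in that disc makes $\sigma$ constant on it, and this is a simplification. By minimality the disc lies in the region. So regions are discs. A closed band would then have a disc on each side, which is impossible.

Suppose that a band joins two tiles as in the statement. The tiles are distinct, and together with the band they form a disc $N$. On $N$, the map $\sigma$ factors through the polygon $P$ of the $2$-cell, with $\partial N$ missing the interior of the side $e$ in question. Collapse $P$ through $e$ onto the rest of its boundary. Since $e$ is not diagonal, all points of $P$ that map to $\Delta$ lie in that part of the boundary, and a point that reaches it stays fixed. We obtain a simplification with two fewer tiles, contrary to minimality.
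\end{proof}

The two tiles at the ends of a horizontal band extend from its edge in two directions of the second factor. By Lemma 5 these are distinct, so they form a turn, the \emph{turn of the band}. A vertical band between two tiles likewise has a turn, made of directions in the first factor.

The corners around a region that misses $\partial X$ trace a closed path in the link. By Lemma 5, this path does not backtrack at any $\hh_s$ or $\vv_s$. Its length is the \emph{angle} of the region.

\begin{lemma}
A region that misses $\partial X$ has angle at least $2\pi$. If the angle is $2\pi$, its path is of one of two types:

{\rm(I)} $\hh_s,\vv_t,\hh_{s'},\vv_{t'}$ with $s\ne s'$ and $t\ne t'$, where a step between $\hh_a$ and $\vv_a$ passes through $\dd_a$;

{\rm(II)} $\dd_s,\hh_s,\vv_t,\dd_t,\vv_t,\hh_s$ with $s\ne t$.

\noindent At most $K$ regions meet $\partial X$ or have angle greater than $2\pi$.
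\end{lemma}

\begin{proof}
The path consists of steps of length $\pi/2$. These are \emph{ordinary} steps between some $\hh_s$ and some $\vv_t$, and \emph{folds} $\hh_s\dd_s\hh_s$ or $\vv_t\dd_t\vv_t$. A fold cannot follow a fold, and an ordinary step cannot follow its reverse. So the number of ordinary steps is even and positive. If it is two, the steps are reverses of each other and must be separated by folds on both sides, which gives type II. If it is at least four, the angle is at least $2\pi$, with equality only in type I.

Suppose there are $n_0$ regions, $n_1$ bands and $n_2$ tiles, so that $\chi(X)=n_0-n_1+n_2$. The tiles have $2n_1-\beta$ sides in all, so their angles add up to $\pi(2n_1-\beta-2n_2)$. Summing over all regions gives
\[
\sum(2\pi-\text{sum of the angles at the corners of the region})=2\pi\chi(X)+\pi\beta .
\]
At most $\beta$ regions meet $\partial X$, and each contributes at most $2\pi$. Every other region with angle greater than $2\pi$ contributes at most $-\pi/2$. So there are at most $2\beta-4\chi(X)$ of the latter.
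\end{proof}

A \emph{layer} is a component of $\sigma_2^{-1}(o)$. It is a union of regions and horizontal bands. Each component of the complement of the layers is the product of an open interval with a circle or a proper arc, which we call a \emph{level curve}. Let $G$ be the dual graph, with a vertex for each layer and an edge for each level curve. Then $\sigma_2$ factors as $X\to G\to R$. The first map is onto on $\pi_1$, and the second takes edges to edges.

A layer is \emph{flat} if all its regions are of type I or II. All but at most $K$ layers are flat. At a region of either type there are two horizontal bands with the same turn, $\{t,t'\}$ in type I and $\{s,t\}$ in type II. So a flat layer is a cyclic chain with a single turn $\theta$. Its two sides leave in the two directions of $\theta$, and hence it is an annulus. The corresponding vertex of $G$ has valence two, and the map $G\to R$ makes the turn $\theta$ there.

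We also read off the following from Lemma 6.
\begin{itemize}
\item At a region of type I, one vertical band leaves on each side of the layer, and the two have the same turn.
\item At a region of type II, both vertical bands leave on the same side, and their turn is the turn of the layer. One folded diagonal band leaves on each side.
\end{itemize}

Fix a cyclically reduced word $\ww$ in the edges of $R$ that contains every reduced word of length three.

\begin{lemma}
Suppose that an embedded path in $G$ reads $\ww^2$ and that its interior vertices are flat layers. Suppose that its level curves are neither null-homotopic nor parallel to the boundary. Then $g$ has a fixed point in the annulus made up of these layers and the parts of $X$ between them.
\end{lemma}

\begin{proof}
Let the layers be $\Lambda_1,\dots,\Lambda_p$, with turns $\theta_1,\dots,\theta_p$. We first find a place where $\sigma$ is the product of two crossing paths.

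\emph{Case 1: some region in these layers has type II.} A folded diagonal band has a fold at each of its sides. Following such bands gives a region $Z_i$ of type II in every $\Lambda_i$. The two tiles at a folded band are copies of one triangle, so its fold is of the form $\hh\dd\hh$ on one side and $\vv\dd\vv$ on the other. It follows that the vertical bands of the $Z_i$ all leave in the direction of increasing $i$, or all in the direction of decreasing $i$. By symmetry, assume the former.

Choose two turns that cross. Both occur in each copy of $\ww$. So there are $i<j$ such that $\theta_i$ crosses $\theta_j$ and $\theta_l\ne\theta_i$ for $i<l\le j$. A vertical band leaving $Z_i$ has turn $\theta_i$. It cannot arrive at a region of type II in $\Lambda_{i+1}$, since $\theta_{i+1}\neq\theta_i$. So it arrives at a region of type I and continues with the same turn. Proceeding in this way, we reach a region $Z$ of type I in $\Lambda_j$. Near $Z$, the map $\sigma$ is the product of the crossing turns $\theta_i$ and $\theta_j$.

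\emph{Case 2: all regions have type I.} Then the picture on the annulus is a grid. After regions and bands are collapsed, $\sigma$ is the product of a reduced closed path $\kappa$ and the path with turns $\theta_1,\dots,\theta_p$. The path $\kappa$ is homotopic to the level curves, so it does not just run around a boundary component.

If $\kappa$ makes a turn between nonadjacent directions, this turn crosses some $\theta_j$. We then have a region $Z$ as in Case 1.

Otherwise every turn of $\kappa$ is sharp. Since $\kappa$ does not follow the boundary, there is an edge that it enters from one side and leaves to the other. Consider the word of length three that has the same middle edge and makes the opposite sharp turn at each end. It occurs in $\ww$, and it crosses $\kappa$ along that edge. In the grid this gives two regions joined by a diagonal band. Let $Z$ be their union with the band.

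In all cases $Z$ is a disc and a component of $\sigma^{-1}(\Delta)$. Take a disc neighborhood $N$ of $Z$ that meets no other component. On $N$, the map $\sigma$ is the product of two paths, restricted to a neighborhood of the place where they cross. A small perturbation in $X$ makes the paths meet there once, transversely. So $\sigma|N$ has odd intersection number with $\Delta$.

During the simplification from $(\mathrm{id},g)$ to $\sigma$, the image of $\partial N$ never meets $\Delta$. Therefore $(\mathrm{id},g)|N$ also has odd intersection number with $\Delta$, and $g$ has a fixed point in $N$. This point lies in $\sigma^{-1}(\Delta)$, and so in $Z$.
\end{proof}

\section{Maps with a splitting curve}

\begin{theorem}
If $f$ has a splitting curve, then for every $n\ge1$ there is a map $f_n$ with $\bar f_n=\bar f$ such that
\[
N_\partial(f_n)\le N(\bar f)+N(f)\qquad\text{and}\qquad MF_\partial[f_n]\ge n-K,
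\]
where $K$ is the constant of Section 3 for $\varphi=\bar f$.
\end{theorem}

\begin{proof}
We may assume that $f$ maps an annulus around the splitting curve $\delta$ to $o$. For $a\in\pi$, let $f^a$ agree with $f$ outside the annulus and map the arcs across it along the loop $a$. Then $f^a=\iota_aq$. Here $q\colon X\to X\vee S^1$ agrees with $f$ outside the annulus and sends the arcs across it once around $S^1$. The map $\iota_a$ is the identity on $X$ and sends $S^1$ to $a$.

The normal subgroup $\mathcal N=\ker q_\#$ contains the class of $\delta$, so it is nontrivial. For $a\in\mathcal N$, the maps $q\iota_a$ and $q\iota_1$ are homotopic. By commutativity $N(f^a)=N(f)$, and so $N_\partial(f^a)\le N(\bar f)+N(f)$.

\emph{The choice of $a$.} For each of the one or two components of the complement of the annulus, take the cover of $R$ that corresponds to the image of its fundamental group under $f_\#$. Let $\Omega$ be the disjoint union of these covers. Lifting $rf$ to $\Omega$ sends the two sides of the annulus to vertices $p$ and $p'$. The group $H=f^a_\#(\pi)$ is the image of the fundamental group of the graph obtained from $\Omega$ by attaching an arc from $p$ to $p'$ that reads $a$.

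By Lemma 1 the components of $\Omega$ are infinite, and their fundamental groups are finitely generated. So we can find two disjoint infinite trees, each attached to the rest of $\Omega$ by one edge, that lie in the components of $p$ and $p'$ respectively and contain neither point. Let $z$ and $z'$ be the words read along shortest paths from $p$ and $p'$ into these trees.

For any reduced word $y$, the group $\mathcal N$ contains a reduced word of the form $y\nu y^{-1}$. Indeed, take a nontrivial cyclically reduced element of $\mathcal N$ and conjugate it first by a letter and then by $y$. At most three of the four or more letters cause cancellation. Apply this to a word $y_1$ that begins with $z$ and later contains $\ww^{2n}$, and to a word $y_2$ that begins with $z'$, chosen so that neither is an initial part of the other. The product of the two resulting elements is an element $a\in\mathcal N$ with reduced form $z\mu z'^{-1}$, where $\mu$ contains $\ww^{2n}$. Put $f_n=f^a$.

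Remove the two trees from $\Omega$, keeping their attaching edges, and join the free ends of these edges by an arc that reads $\mu$. The resulting graph immerses in $R$ and its fundamental group is $H$. The new arc lies in its core, that is, the union of its reduced cycles. This is because the arc is nonseparating if $\delta$ is, and otherwise has a nontrivial fundamental group on each side. So the core of the cover $\hat R$ corresponding to $H$ contains an arc that reads $\ww^{2n}$ and whose interior vertices have valence two in the core. Divide it into arcs $I_1,\dots,I_n$, each reading $\ww^2$.

\emph{Counting fixed points.} Let $g$ be homotopic to $f_n$, and take a reduced picture for $g$ with dual graph $G$. The map $G\to R$ lifts to a map $G\to\hat R$ that is onto on $\pi_1$. Hence the image of the core $G_0$ of $G$ contains the core of $\hat R$.

For each layer that is not flat, mark the vertex of the core of $\hat R$ nearest to its image. At least $n-K$ of the arcs $I_l$ have no marked interior vertex. Fix one of them. Choose an edge of $G_0$ over its first edge, and continue along $G_0$. At a flat layer there is just one way to continue, and the image does not backtrack. The image cannot enter a tree of $\hat R$ attached to the interior of $I_l$. All layers over such a tree are flat, so the path would go on through it forever, whereas $G$ is finite. We therefore obtain a path in $G_0$ that maps isomorphically onto $I_l$ and whose interior vertices are flat.

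The level curves of this path are closed, since they adjoin flat layers. Suppose that one of them were null-homotopic or parallel to the boundary. As $\sigma_2$ is constant on it, it would cut off a disc or a collar of an inessential component. No level arc ends on an inessential component, so all the level curves in the part cut off would be closed and separating. That part of $G$ would be a tree, and the edge would not lie in $G_0$.

Lemma 7 now gives a fixed point of $g$ that lies over the interior of $I_l$. These points are distinct for distinct $l$, so $g$ has at least $n-K$ fixed points.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Part (a) follows from Theorems 4(b) and 7.

Suppose that $\varphi$ does not split. By Theorem 4(a) and \cite{jg}, we need only consider peripheral extensions. By Theorem 5 their gaps are at most $1$, and a nonzero gap requires that $C$ be inessential, that there be an invariant component, and that $\omega\ne0$.

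If $\varphi$ has no essential component, then the empty partition is admissible, so $\epsilon\le1$. In that case $\omega=0$, because $\omega$ vanishes on the boundary. Thus $\omega\ne0$ exactly when there is an essential component, and such a component is mapped into $C$. A nonzero gap can therefore occur only under the conditions of (b). This proves (c).

Under those conditions no extension is homotopic to a homeomorphism, so every extension is peripheral. Theorem 6(b) then provides one with gap $1$. This proves (b).
\end{proof}

We end by recording what is not decided here. When $\bar f$ does not split, Theorems 4, 5 and 6 give the exact value of $MF_\partial[f]$ except in one situation: $C$ is inessential, there are at least two invariant components, and none of them is accessible. There the gap is $0$ or $1$, and we do not know whether it is always $1$. This situation does not arise on the pants or the punctured M\"obius band. When $\bar f$ splits, we have shown that no bound on the gap exists, but we have not obtained a formula for $MF_\partial[f]$.

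\end{document}
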